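\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\title[Global generation without the Cartier condition]{Effective global generation on normal surfaces without the Cartier condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a nef $\Q$-divisor on a complex normal projective surface $Y$. We give a numerical criterion for $\OO_Y(K_Y+\rup M)$ to be generated by global sections at a point $y$. The singularity is arbitrary and $K_Y+\rup M$ need not be Cartier. In the Cartier case the criterion implies Kawachi's theorem. At a point of multiplicity $e\ge2$ it is enough that $M^2>4(e-1)$ and $M\cdot C\ge2(e-1)$ for the curves $C$ through $y$. We find all pairs of constants that can replace these two, for each $e$, and also for each divisor class at each cyclic quotient singularity. In particular, no lower bound on the degrees of curves, however large, permits a smaller bound on $M^2$.
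\end{abstract}

\maketitle

\subsection*{Contents}\mbox{}

0. Introduction.

1. The local invariants.

2. The main theorem and its corollaries.

3. Proof of the main theorem.

4. Optimality.

\subsection*{Notation}\mbox{}

\begin{tabular}{ll}
$\rup G$, $\lfloor G\rfloor$ & round up and round down of a $\Q$-divisor $G$\\
$G_C$ & the coefficient of $C$ in $G$\\
$\OO(G)$ & the sheaf of rational functions $h$ with $\dv h+G\ge0$\\
$f^{-1}G$, $f^*G$ & strict transform and Mumford's pull-back\\
$\m$ & the maximal ideal of the point $y$\\
$\equiv$, $\sim$ & numerical and linear equivalence
\end{tabular}

\smallskip
The ground field is $\C$. Curves are irreducible and reduced. Intersection numbers on normal surfaces are Mumford's.

\section{Introduction}

Let $Y$ be a normal projective surface, $y\in Y$ a point, and $M$ a $\Q$-Weil divisor. Put $B=\rup M-M$ and $\LL=\OO_Y(K_Y+\rup M)$. We say that $\LL$ is \emph{generated at $y$} if $H^0(Y,\LL)\to\LL_y/\m\LL_y$ is surjective. After work of Reider, Ein--Lazarsfeld and Kawachi--Ma\c sek (\cite{R}, \cite{EL}, \cite{KM}; see also \cite{Ma}), Kawachi \cite[Theorem 1]{K} gave a numerical criterion for this when $K_Y+\rup M$ is Cartier. We remove that hypothesis and determine the best constants.

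\begin{theorem}\label{main}
Let $\delta$ and $\delta'(C)$ be the local invariants defined below. Suppose that $M$ is nef, that $M^2>\delta$, and that
\[
M\cdot C>\frac{\delta'(C)}{1+\sqrt{1-\delta/M^2}}
\]
for every curve $C$ through $y$ with $\delta'(C)>0$. (This holds if $M\cdot C\ge\delta'(C)$.) Then $\LL$ is generated at $y$.
\end{theorem}

\subsection*{Definition of $\delta$ and $\delta'$}
A \emph{resolution over $y$} is a projective birational morphism $f\colon X\to Y$ which is an isomorphism over $Y\setminus y$, with $X$ smooth along $f^{-1}(y)$. Let $W$ be an $f$-exceptional $\Q$-divisor and $\varphi$ a nonzero linear form on $\LL_y/\m\LL_y$. We say that $W$ \emph{carries} $\varphi$ if $\varphi$ vanishes on the submodule
\[
\mathcal J(W)=f_*\OO_X(K_X+\rup{f^*M-W})_y\subset\LL_y .
\]

\begin{definition}
$\delta=\delta(M)=\sup_\varphi\,\inf\{-W^2\mid W\text{ carries }\varphi\}$, where the infimum runs over all $f$ and $W$.
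\end{definition}

For a curve $C$ through $y$ and a rational number $t\in(0,1]$, let $M_{C,t}$ be obtained from $M$ by changing the coefficient of $C$ to $\rup{M_C}-1+t$. Thus $\rup{M_{C,t}}=\rup M$.

\begin{definition}
$\delta'(C)=\inf_t\,\delta(M_{C,t})/2t$.
\end{definition}

These numbers can be bounded explicitly.

\begin{proposition}\label{bounds}
Let $e$ be the multiplicity of $Y$ at $y$ and put $\delta_0=\delta(\rup M)$. Then $\delta\le\delta_0$ and $\delta'(C)\le\delta_0/2$. Moreover:
\begin{enumerate}
\item $\delta_0\le4\max\{1,e-1\}$;
\item $\delta_0\le e$ if $y$ is singular and $\rup M$ is Cartier at $y$;
\item $\delta_0=4\ell/m$ if $y$ is a cyclic quotient singularity of order $m$, where $\ell$ is the integer defined in \textup{(1.4)}.
\end{enumerate}
\end{proposition}

Call a pair $(\alpha,\beta)$ of positive real numbers \emph{sufficient} for a class of triples $(Y,y,M)$ if, within the class, $\LL$ is generated at $y$ whenever $M$ is nef, $M^2>\alpha$, and $M\cdot C\ge\beta$ for all curves $C$ through $y$. For $a>0$ put
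\[
\mathcal R(a)=\Bigl\{(\alpha,\beta)\Bigm|\alpha\ge4a,\ \ \beta\ge\frac{2a}{1+\sqrt{1-4a/\alpha}}\Bigr\}.
\]

\begin{theorem}\label{opt}
\textup{(1)} For the triples in which $y$ has multiplicity $e$, the set of sufficient pairs is exactly $\mathcal R(\max\{1,e-1\})$.

\textup{(2)} Fix a cyclic quotient singularity of order $m\ge1$ and a local divisor class on it. For the triples in which $(Y,y,\rup M)$ has this analytic type, the set of sufficient pairs is exactly $\mathcal R(\ell/m)$.
\end{theorem}

\begin{remarks}
(1) When $K_Y+\rup M$ is Cartier, the hypotheses of \cite[Theorem 1]{K} imply those of Theorem \ref{main}, and Kawachi's condition on curves at points of type $D_n$ can be dropped (Corollary \ref{kawachi}). His constants do not survive in general. At an ordinary double point his bound for $M^2$ is $2$, while the non-Cartier class needs $4$. At a point which is not log-terminal he needs no condition beyond nef and big, while the examples of (4.4), which are not log-terminal for $e\ge4$ and $n\geq 3$, need almost $4(e-1)$.

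(2) The use of a Zariski decomposition and a vanishing theorem in Section 3 is Sakai's method \cite{S2}. Langer \cite{La} and Enokizono \cite[Theorem 5.2]{E} proved Reider-type theorems for zero-dimensional subschemes of normal surfaces in terms of abstractly defined local invariants; Enokizono's assumes that the adjoint divisor is Cartier along the subscheme. The idea of such an invariant, and the square-root form of the bound on curves, belong to that line of work. Larsen and Tenie \cite{LT} treat $\omega_Y\otimes A$ for an ample line bundle $A$ when $\omega_Y$ is not invertible, including jets and positive characteristic. Their bounds involve a Bogomolov-type constant of the whole surface. For generation at a singular point, Proposition \ref{bounds}(2) asks only for $A^2>e$ and $A\cdot C\ge e/2$. To my knowledge the explicit bounds of Proposition \ref{bounds} for non-Cartier classes, and Theorem \ref{opt}, are new.

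(3) I do not know whether $\delta$ is the optimal bound on $M^2$ for every individual germ, for instance for every boundary $B$ through $y$. Optimality is proved here for the classes of Theorem \ref{opt}.
\end{remarks}

Section 1 estimates the invariants. Section 2 derives the corollaries of Theorem \ref{main}, and Section 3 proves it. Section 4 constructs the examples which complete Theorem \ref{opt} and Proposition \ref{bounds}(3).

\section{The local invariants}

\subsection*{1.1}
Write $Y_y=\operatorname{Spec}\OO_{Y,y}$, $U_y=Y_y\setminus y$ and $X_y=X\times_YY_y$. Note that $\OO_Y(-M)=\OO_Y(-\rup M)$. By local duality, $H^1(U_y,\OO(-M))=H^2_y(\OO(-M))$ is the Matlis dual of $\LL_y$. So the forms $\varphi$ of the introduction are the nonzero elements of this group killed by $\m$. We call them \emph{socle classes}.

\begin{lemma}\label{dual}
\textup{(1)} $\LL$ fails to be generated at $y$ if and only if some socle class is the restriction of a class in $H^1(Y\setminus y,\OO(-M))$.

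\textup{(2)} $W$ carries $\varphi$ if and only if $\varphi$ is the restriction of a class in $H^1(X_y,\OO(W-f^*M))$.
\end{lemma}

\begin{proof}
(1) The sequence
\[
H^1(Y\setminus y,\OO(-M))\to H^2_y(\OO(-M))\to H^2(Y,\OO(-M))
\]
is exact, and its second map is dual to $H^0(Y,\LL)\to\LL_y$.

(2) The obstruction to extending $\varphi$ is its image in $H^2_{f^{-1}(y)}(X_y,\OO(W-f^*M))$. By duality with supports in the fibre \cite{Lip}, this group is the Matlis dual of $\mathcal J(W)$, and the image of $\varphi$ is its restriction to $\mathcal J(W)$.
\end{proof}

The invariants depend only on the completion at $y$, and do not change when a principal divisor is added to $M$. Since $f^*M\le f^*\rup M$, a divisor which carries $\varphi$ for $\rup M$ also carries it for $M$. Hence $\delta\le\delta_0$ and $\delta'(C)\le\delta(M_{C,1})/2\le\delta_0/2$.

\subsection*{1.2}
Let $\Gamma_1,\Gamma_2$ be nonzero effective divisors on $Y_y$ without common component, with ideals $I_1,I_2$ and local intersection number $a=(\Gamma_1\cdot\Gamma_2)_y$. The function $1$ is a \v Cech cocycle of $\OO(-\Gamma_1-\Gamma_2)$ for the covering of $U_y$ by the complements of $\Gamma_1$ and $\Gamma_2$. Denote its class by $[\Gamma_1,\Gamma_2]$.

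\begin{lemma}\label{split}
The annihilator of $[\Gamma_1,\Gamma_2]$ is $I_1+I_2$. If this ideal is $\m$, then for $M=\Gamma_1+\Gamma_2$ the class is carried by a divisor $W$ with $-W^2=4a$.
\end{lemma}

\begin{proof}
The class is the coboundary of $1$ in the sequence
\[
0\to\OO(-\Gamma_1-\Gamma_2)\to\OO(-\Gamma_1)\oplus\OO(-\Gamma_2)\to\OO\to0
\]
on $U_y$. Since $Y$ is normal, this gives the annihilator.

Put $V=\min\{f^*\Gamma_1,f^*\Gamma_2\}$, taken coefficientwise. After further blowing up, the divisors $G_i=f^*\Gamma_i-V$ are disjoint on $X_y$. Then $0=G_1\cdot G_2=a+V^2$. The function $1$ is a cocycle of $\OO(-G_1-G_2)=\OO(2V-f^*M)$ for the covering by the complements of the $G_i$. So $W=2V$ carries the class.
\end{proof}

\subsection*{1.3. Proof of Proposition \ref{bounds}(1) and (2)}
Put $D=\rup M$ and let $\varphi$ be a socle class. Let $x_1,x_2$ generate a minimal reduction of $\m$. The module $\OO(-D)_y$ is Cohen--Macaulay, and $x_1,x_2$ kill $\varphi$. So $\varphi$ is the class of a cocycle $s/(x_1x_2)$ with $s\in\OO(-D)_y$, and
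\[
\m s\subset(x_1,x_2)\,\OO(-D)_y .
\]
Let $\Gamma=\dv s-D$, an effective divisor on $Y_y$.

Choose $f$ with $\m\OO_X=\OO_X(-Z_\m)$. Then $-Z_\m^2=e$, and $Z_\m\cdot E\le0$ for each exceptional curve $E$. The two open sets on which $x_1$, respectively $x_2$, generates $\OO_X(-Z_\m)$ cover $X_y$. On their intersection $s/(x_1x_2)$ has divisor $f^*D+f^*\Gamma-2Z_\m$. Therefore
\begin{equation}\label{carry}
2Z_\m-\Theta\ \text{ carries $\varphi$ for every exceptional $\Theta\le f^*\Gamma$.}
\end{equation}
Taking $\Theta=0$ gives $\delta_0\le4e$, which settles the case $e=1$.

Let $e\ge2$. Then $s$ does not generate $\OO(-D)_y$, since otherwise $\m=(x_1,x_2)$. So $\Gamma\ne0$. If $D$ is Cartier at $y$, then $s\in\m\,\OO(-D)_y$, and we may take $\Theta=Z_\m$. This proves (2). For (1), let $\mu=f^{-1}\Gamma\cdot Z_\m\ge1$ be the multiplicity of $\Gamma$.

\emph{Case 1: $\mu\ge2$.} Put
\[
\Theta_0=\tfrac2\mu\,(f^*\Gamma-f^{-1}\Gamma),\qquad\Theta=\min\{\Theta_0,2Z_\m\}\le f^*\Gamma .
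\]
Both $\Theta_0$ and $2Z_\m$ have degree $\le0$ on every exceptional curve, hence so does their minimum $\Theta$. We have
\[
2=-\Theta_0\cdot Z_\m=\sum_E(\Theta_0)_E\,(-Z_\m\cdot E).
\]
So $(\Theta_0)_E\le2\le2(Z_\m)_E$ whenever $Z_\m\cdot E\neq0$, and therefore $-\Theta\cdot Z_\m=2$. It follows that $-\Theta^2\le-\Theta\cdot2Z_\m=4$, and
\[
-(2Z_\m-\Theta)^2\le4e-8+4=4(e-1).
\]
Now apply \eqref{carry}.

\emph{Case 2: $\mu=1$.} Here $\Gamma$ is a smooth curve germ, and one of the $x_i$, say $x_1$, is a parameter on it. Subtracting a multiple of $x_1$ from $x_2$, we may assume that $x_2$ vanishes on $\Gamma$. This change of parameters has determinant $1$, so $s$ is unchanged. Put $\Gamma_1=\dv x_1$ and $\Gamma_2=\dv x_2-\Gamma$. Then $(\Gamma_1\cdot\Gamma_2)_y=e-1$. Multiplication by $s/(x_1x_2)$ identifies $\OO(-\Gamma_1-\Gamma_2)$ with $\OO(-D)$, and $[\Gamma_1,\Gamma_2]$ with $\varphi$. Lemma \ref{split} gives the bound $4(e-1)$. \qed

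\subsection*{1.4}
Let $(Y,y)=(\C^2,0)/G$, where $G$ is cyclic of order $m$ and acts freely off $0$. Let $\widetilde\OO$ be the local ring of $\C^2$ at $0$. The divisor $D=\rup M$ pulls back to the divisor of a semi-invariant rational function $d$, and $H^2_y(\OO(-D))=H^2_0(d\,\widetilde\OO)^G$.

\begin{definition}
For a socle class $\varphi$, let $\ell(\varphi)=\dim_\C\widetilde\OO\varphi$. Let $\ell$ be the maximum of the $\ell(\varphi)$; it is at most $\dim_\C\widetilde\OO/\m\widetilde\OO$.
\end{definition}

\begin{lemma}\label{cyclic}
Each socle class $\varphi$ is of the form $[\Gamma_1,\Gamma_2]$, with $\Gamma_1+\Gamma_2\sim D$ near $y$ and $(\Gamma_1\cdot\Gamma_2)_y=\ell(\varphi)/m$. In particular $\delta_0\le4\ell/m$.
\end{lemma}

\begin{proof}
The annihilator $\mathfrak q\subset\widetilde\OO$ of $\varphi$ is $G$-stable. The ring $\widetilde\OO/\mathfrak q$ embeds in the injective hull of the residue field, so it is Gorenstein. By Serre's theorem on Gorenstein ideals of codimension two, $\mathfrak q=(s_1,s_2)$. As $G$ is abelian, we may take the $s_i$ semi-invariant. Then $\varphi$ is the class of $kd/(s_1s_2)$ for some $k\in\widetilde\OO$, and by averaging we may assume that this function is invariant. Since the annihilator is $\mathfrak q$, the element $k$ is a unit. Let $\Gamma_i$ be the divisor whose pull-back is $\dv s_i$, and apply Lemma \ref{split}.
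\end{proof}

\begin{example}
Let $G$ act by scalars, and let $\LL_y$ be the module generated by the binary forms of degree $k$, where $0\le k<m$. The ideals $\mathfrak q$ are the homogeneous complete intersections whose two degrees add up to $k+2$. So $\ell=\lfloor(k+2)^2/4\rfloor$. For $k=0$, the Cartier class, $4\ell/m$ is Kawachi's value $4/m$. For $k=m-2$ with $m$ even we get $\LL_y\cong\omega_{Y,y}$ and $4\ell/m=m=e$. Thus Proposition \ref{bounds}(2) is sharp for even $e$.
\end{example}

\subsection*{1.5}
Put $\Delta_B=f^*(K_Y+B)-K_X-f^{-1}B$. For an exceptional curve $E$, let $A_B(E)=1-(\Delta_B)_E$ be its log discrepancy. Let $E^*$ be the exceptional $\Q$-divisor with $-E^*\cdot W=W_E$ for all exceptional $W$, and put $\operatorname{vol}(E)=1/(-E^{*2})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
-W^2\ge W_E^2\operatorname{vol}(E),
\end{equation}
with equality for the multiples of $E^*$.

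\begin{lemma}\label{cartier}
Suppose that $K_Y+\rup M$ is Cartier at $y$.
\begin{enumerate}
\item $\delta\le\max\{A_B(E),0\}^2\operatorname{vol}(E)$ for every exceptional curve $E$ over $y$.
\item If $\delta'(C)>0$, then $(Y,C)$ is analytically isomorphic at $y$ to a quotient $(\C^2,\{x=0\})/\mu_m$, with $\mu_m$ acting diagonally and freely off $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the multiple of $E^*$ with $W_E=\max\{A_B(E),0\}$. Near $f^{-1}(y)$,
\[
K_X+\rup{f^*M-W}=f^*(K_Y+\rup M)-\lfloor f^{-1}B+\Delta_B+W\rfloor .
\]
The last term has coefficient $\ge1$ along $E$. So $\mathcal J(W)\subset\m\LL_y$.

(2) Suppose that $A_C(E)\le0$ for some $E$. The boundary of $M_{C,t}$ is at least $(1-t)C$, so its log discrepancy along $E$ is at most $t\,(f^*C)_E$. By (1), $\delta(M_{C,t})=O(t^2)$, whence $\delta'(C)=0$. Thus $\delta'(C)>0$ forces $(Y,C)$ to be purely log-terminal at $y$. Such pairs have the stated form \cite[\S4.1]{KoM}.
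\end{proof}

For a Kawamata log-terminal pair, the infimum of the bounds in (1) is Li's normalized volume \cite{Li}. We shall not need this.

\section{The main theorem and its corollaries}

\subsection*{2.1}
Theorem \ref{main} will be proved in the following form. \emph{If $M$ is nef, $M^2>\delta$, and $\LL$ is not generated at $y$, then some curve $C$ through $y$ satisfies}
\begin{equation}\label{goal}
\delta'(C)>0,\qquad M\cdot C\le\frac{\delta'(C)}{1+\sqrt{1-\delta/M^2}} .
\end{equation}

\begin{corollary}\label{suff}
Let $a>0$. Every pair in $\mathcal R(a)$ is sufficient for the triples with $\delta_0\le4a$. In particular, if $M$ is nef and $y$ has multiplicity $e\ge2$, then $\LL$ is generated at $y$ provided that $M^2>4(e-1)$ and $M\cdot C\ge2(e-1)$ for all curves $C$ through $y$.
\end{corollary}

\begin{proof}
We have $\delta\le4a\le\alpha<M^2$ and $\delta'(C)\le2a$. So the right side of \eqref{goal} is smaller than $2a/(1+\sqrt{1-4a/\alpha})\le\beta$.
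\end{proof}

\subsection*{2.2}
We now recover Kawachi's theorem. Let $f$ be the minimal resolution of $y$, or the blow-up of $y$ if it is smooth. Write $\Delta_B=\sum e_jE_j$ and let $Z$ be the fundamental cycle. As in \cite{K}, let $\delta_{\min}$ be the minimum of $-(Z-\Delta_B+x)^2$ over the effective exceptional $\Q$-divisors $x$.

\begin{corollary}\label{kawachi}
Let $M$ be nef and big, and let $K_Y+\rup M$ be Cartier at $y$. The hypotheses of Theorem \ref{main} hold in each of the following cases:
\begin{enumerate}
\item $e_j\ge1$ for some $j$;
\item $M^2>\delta_{\min}$, and $y$ is neither smooth nor a cyclic quotient singularity;
\item $M^2>\delta_{\min}$, and $M\cdot C\ge\min_j(1-e_j)$ for all curves $C$ through $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a curve $C$ through $y$ put $t=1-B_C$. Then $M_{C,t}=M$, so $\delta'(C)\le\delta/2t$. In case (1), Lemma \ref{cartier} gives $\delta=0$, and hence $\delta'(C)=0$.

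Now assume that all $e_j<1$. Choose $j$ with $A=1-e_j$ minimal. Every divisor $Z-\Delta_B+x$ has coefficient at least $A$ along $E_j$. By Lemma \ref{cartier}(1) and \eqref{cs},
\[
\delta\le A^2\operatorname{vol}(E_j)\le\delta_{\min}<M^2 .
\]
Case (2) now follows from Lemma \ref{cartier}(2).

In case (3), let $\delta'(C)>0$, and let $d$ be the right side of \eqref{goal}. It suffices to show that $d<A$. Take coordinates $(x,u)$ as in Lemma \ref{cartier}(2). A divisorial valuation which is monomial with weights $(s_1,s_2)$ has volume $1/(ms_1s_2)$ and log discrepancy $ts_1+s_2-v(B')$. Here $B'=B-B_CC$, and its value $v(B')$ is nondecreasing in $s_1$. The bound of Lemma \ref{cartier}(1) is invariant under scaling, so it applies to all positive rational weights. The valuation $\ord_{E_j}$ is monomial. Let $(s_1,s_2)$ be its weights, and put $p=ms_2=\ord_{E_j}(u^m)\ge1$. Then $M^2>A^2/(s_1p)\ge\delta$.

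If $A\le2ts_1$, then $d<\delta/2t\le A/p\le A$.

If $A>2ts_1$, write $A=t(s+s_1)$ with $s>s_1$. The weights $(s,s_2)$ have log discrepancy at most $A+t(s-s_1)=2ts$. So $\delta\le4t^2s/p$, and $\delta/M^2<4ss_1/(s+s_1)^2$. Hence $1+\sqrt{1-\delta/M^2}>2s/(s+s_1)$, and
\[
d<\frac{2ts}{p}\cdot\frac{s+s_1}{2s}=\frac Ap\le A .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\subsection*{3.1}
Suppose that $M$ is nef, $M^2>\delta$, and $\LL$ is not generated at $y$. Put $U=Y\setminus y$. By Lemma \ref{dual} there is a class $\eta\in H^1(U,\OO(-M))$ which restricts to a socle class $\varphi$. Resolve the singular points other than $y$, and pull back $M$ and $\eta$. This changes neither $M^2$, nor the degrees of the curves through $y$, nor the local invariants. So we may assume that $U$ is smooth.

If $W$ carries $\varphi$, then $\eta$ extends to a class in $H^1(X,\OO(W-f^*M))$. Indeed, the obstruction lies in cohomology with supports in $f^{-1}(y)$, and it vanishes by Lemma \ref{dual}(2).

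\subsection*{3.2}
Let $P$ be a $\Q$-divisor on a smooth surface, and let $\mathcal K$ be the constant sheaf of rational functions. Every class in $H^1(\OO(-P))$ is the coboundary $\partial\tau$ of a section $\tau$ of $\mathcal K/\OO(-P)$. Such a section is given on an open covering by rational functions $\tau_i$ with $\tau_i-\tau_j\in\OO(-P)$. Its \emph{polar divisor} is the effective $\Q$-divisor $F$ given locally by
\[
F=\max\{0,\,P-\dv\tau_i\}.
\]
If $C$ is a component of $F$, then $P_C-F_C=\ord_C\tau_i$ is an integer smaller than $P_C$. Also $F=0$ only if $\tau=0$.

\begin{lemma}\label{polar}
If the surface is projective, then $(P-F)\cdot C\le0$ for every component $C$ of $F$.
\end{lemma}

\begin{proof}
The $\tau_i$ are local sections of the line bundle $\OO(\lfloor F-P\rfloor)$. They do not vanish along $C$, but their differences do. So they define a nonzero section on $C$, and $\lfloor F-P\rfloor\cdot C\ge0$. The fractional part of $F-P$ does not contain $C$, so $(F-P)\cdot C\ge0$.
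\end{proof}

\subsection*{3.3}
The next lemma uses no positivity of $M$. We may therefore apply it to the divisors $M_{C,t}$ as well.

\begin{lemma}\label{key}
Let $\eta=\partial\tau$ on $U$, and let $F$ be the closure in $Y$ of the polar divisor of $\tau$. For a component $C$ of $F$ put $a_C=(M-F)\cdot C$. Then $a_C\le0$ if $y\notin C$, and
\[
\sum_CF_C\max\{a_C,0\}\le\delta(M)/4 .
\]
\end{lemma}

\begin{proof}
Let $W$ carry $\varphi$, and put $P=f^*M-W$. Extend $\eta$ to $X$ and write the extension as $\partial\tau_X$. On $U$ the sections $\tau_X$ and $\tau$ differ by a rational function, so we may assume that they agree. The polar divisor of $\tau_X$ is then $F_X=f^*F+R$ with $R$ exceptional. Put $V=W+R$, so that
\[
P-F_X=f^*(M-F)-V .
\]
Write $V=V_+-V_-$, where $V_\pm$ are effective and have no common component.

For a component $C$ of $F$, Lemma \ref{polar} gives
\[
a_C\le V\cdot f^{-1}C\le V_+\cdot f^{-1}C .
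\]
This proves the first assertion. For an exceptional component $E$ of $F_X$, the same lemma gives $V\cdot E\ge0$. It follows that $V_+\cdot E\ge0$: this is clear if $E$ is not in $V_+$, and otherwise $V_-\cdot E\ge0$. Therefore
\begin{align*}
\sum_CF_C\max\{a_C,0\}&\le V_+\cdot f^{-1}F\le V_+\cdot F_X=V_+\cdot(V-W)\\
&\le V_+^2-V_+\cdot W=(V_+-W/2)^2-W^2/4\le-W^2/4 .
\end{align*}
Take the infimum over $W$.
\end{proof}

\subsection*{3.4}
We now choose $\tau$. Take $W$ carrying $\varphi$ with $-W^2<M^2$, and put $P=f^*M-W$. Since $P^2>0$ and $P\cdot f^*M>0$, the divisor $P$ is big. Let $P=P_++N$ be its Zariski decomposition. On a smooth projective surface, $H^1(\OO(-\rup{G}))=0$ for every nef and big $\Q$-divisor $G$, with no condition on the fractional part (\cite{Mi}, \cite[Theorem 5.1]{S1}). Applied to $P_+$, this shows that an extension of $\eta$ to $X$ is $\partial\tau_X$ for some
\[
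\tau_X\in H^0\bigl(X,\OO(-P_+)/\OO(-P)\bigr).
\]
Its polar divisor satisfies $F_X\le N$. By Lemma \ref{polar},
\[
(P-2F_X)^2=P^2-4(P-F_X)\cdot F_X>0,\qquad(P-2F_X)\cdot P_+=P_+^2>0 .
\]
So $P-2F_X$ lies in the positive cone, and $(P-2F_X)\cdot f^*M>0$.

Put $\tau=\tau_X|_U$ and $F=f_*F_X$. Then $F\ne0$ because $\eta\ne0$, and we have shown that
\[
0\le M\cdot F<M^2/2 .
\]

\subsection*{3.5}
Put $\theta=M\cdot F/M^2\in[0,\frac12)$, $b=(M-F)\cdot F=\sum F_Ca_C$ and $r=\sqrt{1-\delta/M^2}$. The Hodge index theorem and Lemma \ref{key} give
\[
\theta(1-\theta)M^2\le b\le\delta/4 .
\]
As $\theta<\frac12$, it follows that $1-\theta\ge(1+r)/2$. Hence $M\cdot F\le2b/(1+r)$. Moreover $b>0$. This is clear if $\theta>0$, and if $\theta=0$ then $b=-F^2>0$ by the Hodge index theorem. Since $M$ is nef, we obtain
\[
\sum_{a_C>0}F_C\,(M\cdot C)\le\frac2{1+r}\sum_{a_C>0}F_C\,a_C ,
\]
and these sums are not empty. So some component $C$ of $F$ satisfies
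\[
a_C>0,\qquad M\cdot C\le\frac{2a_C}{1+r}.
\]
By Lemma \ref{key} it passes through $y$.

It remains to bound $a_C$. Put $M'=M_{C,t}$. Since $\OO(-M')=\OO(-M)$, we may regard $\tau$ as a section of $\mathcal K/\OO(-M')$. Its polar divisor $F'$ satisfies $M'-F'=M-F$. Also $F'_C\ge t$, because $M_C-F_C$ is an integer which is at most $\rup{M_C}-1$. Lemma \ref{key} for $M'$ gives $t\,a_C\le\delta(M_{C,t})/4$. Thus $0<2a_C\le\delta'(C)$, and \eqref{goal} follows. \qed

\section{Optimality}

All our examples come from the following proposition.

\begin{proposition}\label{examples}
Let $\Gamma_1,\Gamma_2$ be as in \textup{(1.2)}. Suppose that they are $\Q$-Cartier and that $I_1+I_2=\m$. Put $a=(\Gamma_1\cdot\Gamma_2)_y$, and let $(\alpha,\beta)\notin\mathcal R(a)$. Then there are a normal projective surface $Y'$, a morphism $Y'\to Y$ which is \'etale at a point $y'$ over $y$, and a nef $\Q$-divisor $M$ on $Y'$ such that:
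\begin{enumerate}
\item near $y'$, $M$ is integral and linearly equivalent to the pull-back of $\Gamma_1+\Gamma_2$;
\item $M^2>\alpha$, and $M\cdot C\ge\beta$ for all curves $C$ through $y'$;
\item $\OO(K_{Y'}+\rup M)$ is not generated at $y'$.
\end{enumerate}
\end{proposition}

We shall replace $(Y,y)$ by such pairs $(Y',y')$ several times without changing notation. Fix $m\ge2$ and functions $h_i$ with $\dv h_i=m\Gamma_i$ near $y$.

\subsection*{4.1}
Let $Y\setminus y$ be smooth and let $f\colon X\to Y$ be a resolution over $y$. An \emph{obstruction} is a pair $(P,\eta)$ as follows: $P\not\equiv0$ is a nef $\Q$-divisor on $X$ with $P^2=0$, and $\eta\in H^1(X,\OO(-P))$ restricts on $U_y$ to a socle class for $M=f_*P$.

In this situation $M$ is nef, and $\LL$ is not generated at $y$ by Lemma \ref{dual}. Write $f^*M=P+W$. Then $W\cdot E=-P\cdot E\le0$ for all exceptional $E$. So $W$ is effective and is determined by $P$ near $f^{-1}(y)$, and
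\begin{equation}\label{num}
M^2=-W^2,\qquad M\cdot C\ge P\cdot f^{-1}C .
\end{equation}

Let $Y'\to Y$ be a finite cover, \'etale over $y$, with $X'=X\times_YY'$ smooth. Choose $y'$ over $y$, and resolve the other points over $y$ as in $X'$. The pull-back of $(P,\eta)$ is an obstruction at $y'$, and by \eqref{num} the number $M^2$ is unchanged. We use this to raise the degrees of curves.

\begin{lemma}\label{cover}
Given an obstruction, $\beta>0$, and finitely many curves $C_i$ on $Y$, there is such a cover with the following properties. The preimage of each $C_i$ is irreducible. For every curve $C$ through $y'$, the degree of the pull-back of $P$ on the strict transform of $C$ is either $0$ or at least $\beta$.
\end{lemma}

\begin{proof}
Let $H$ be very ample on $Y$. Then $P\cdot f^*H>0$ by the Hodge index theorem. Let $nP$ be integral, and take a prime $k>n\beta$ with $kP\cdot f^*H>4\beta$. Let $Y_1\to Y$ be the cyclic cover of degree $k$ branched along a general member of $|kH|$. Let $X_1=X\times_YY_1$, let $P_1$ be the pull-back of $P$, and let $\sigma$ generate the Galois group. The ramification curve $R$ is linearly equivalent to the pull-back of $H$. So it is nef, and $P_1\cdot R>4\beta$.

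Call a curve $C\subset X_1$ \emph{small} if $R\cdot C>0$ and $0<P_1\cdot C<\beta$. We claim that a small curve has $C^2<0$. Certainly $C\ne R$. If $\sigma C=C$, then $C$ has degree $k$ over its image, and $P_1\cdot C\ge k/n>\beta$. So $\sigma C\ne C$. Since $\sigma$ acts trivially on $R$, the scheme $C\cap R$ is contained in $\sigma C$. Hence $C\cdot\sigma C\ge C\cdot R$. Put $N=C+\sigma C$. The class $N-\frac{N\cdot P_1}{R\cdot P_1}R$ is orthogonal to $P_1$, so its square is $\le0$. Therefore
\[
2C^2+2C\cdot R\le N^2\le\frac{2(N\cdot P_1)(N\cdot R)}{R\cdot P_1}<2C\cdot R ,
\]
which proves the claim.

Thus there are only countably many small curves. Take a second cyclic cover of degree $k$, branched along a very general member of the pull-back of $|kH|$. Its branch curve meets each small curve transversally. So the preimage of a small curve is irreducible, and has $P$-degree at least $k/n>\beta$. A nonexceptional curve on the second cover with $P$-degree in $(0,\beta)$ would map to a small curve, so there is none. Finally, both branch curves are transversal to the $C_i$ and their preimages, which therefore stay irreducible.
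\end{proof}

\subsection*{4.2. Proof of Proposition \ref{examples} when $\alpha\ge4a$}
Write $\alpha=a(1+\lambda_0)^2/\lambda_0$ with $0<\lambda_0\le1$. The condition $(\alpha,\beta)\notin\mathcal R(a)$ then reads $\beta<a(1+\lambda_0)$. Choose $\lambda=q/p<\lambda_0$ in lowest terms, with $a(1+\lambda)>\beta$ and $q\ge m\beta$.

We first arrange that each $\Gamma_i$ is the germ of one curve $C_i$. Extend $\Gamma_i$ to a divisor on $Y$. Take $l\gg0$ and a sufficiently ample divisor $H$ missing $y$. Let $u_i$ be a general section of $(\OO_Y+\m^l\OO_Y(\Gamma_i))(H)$. By Bertini's theorem $C_i=\dv u_i+\Gamma_i+H$ is a curve. Near $y$, the function $u_i$ is a unit plus an element of $\m^l\OO(\Gamma_i)$. So replacing $\Gamma_i$ by $C_i$ replaces $I_i$ by $u_iI_i$ and $h_i$ by $u_i^mh_i$, and changes neither of the ideals $I_i$, $(h_i)$ modulo $\m^l$. By Nakayama's lemma the ideals $I_1+I_2$ and $(h_1,h_2)$ are unchanged. So is $a$, which is the colength of $(h_1,h_2)$ divided by $m^2$.

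Put $h=h_1^p/h_2^q$. Blow up away from $y$ so that $Y\setminus y$ is smooth and $h$ is a morphism on it. Choose $f$ so that $h\colon X\to\PP^1$ is a morphism. Put
\[
P=\tfrac1{mp}h^*(0)+\tfrac1{mq}h^*(\infty).
\]
Let $\eta$ be the class of the cocycle $1$ for the covering by the complements of these two fibres. It restricts to $[\Gamma_1,\Gamma_2]$, so $(P,\eta)$ is an obstruction. Pass to the cover given by Lemma \ref{cover} for $\beta$, $C_1$ and $C_2$.

Now $M=G_1+G_2$, where the $G_i$ are the push-forwards of the two summands of $P$. They equal $\Gamma_i$ near $y$ and meet nowhere else, and $G_1\equiv\lambda G_2$. Hence $G_1\cdot G_2=a$, and
\[
M^2=a(1+\lambda)^2/\lambda>\alpha,\qquad M\cdot C_1=a(1+\lambda)>\beta,\qquad M\cdot C_2=a(1+1/\lambda)>\beta .
\]
Let $C$ be any other curve through $y$. If $h$ is not constant on $C$, then $M\cdot C\ge\beta$ by \eqref{num} and Lemma \ref{cover}. Otherwise $h$ is a nonzero finite constant on $C$. On a branch of $C$ at $y$ we then have $p\ord h_1=q\ord h_2$, so $\ord h_1\ge q$. Thus $M\cdot C\ge(\Gamma_1\cdot C)_y\ge q/m\ge\beta$. \qed

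\subsection*{4.3. Proof of Proposition \ref{examples} when $\alpha<4a$}
Here $\beta$ may be arbitrarily large, so we cannot use a pencil: its members through $y$ have bounded degree. We replace it by an orbifold version of Mumford's ruled surface \cite[Chapter I, Example 10.6]{H}.

\emph{Step 1.} Let $\zeta=e^{2\pi i/m}$. Let
\[
\Pi=\langle a_1,b_1,a_2,b_2,\gamma_1,\gamma_2\mid[a_1,b_1][a_2,b_2]\gamma_1\gamma_2=\gamma_1^m=\gamma_2^m=1\rangle
\]
be a cocompact Fuchsian group acting on the unit disc, with $\gamma_1$ acting as multiplication by $\zeta$. Define $\rho\colon\Pi\to U(2)$ by
\[
\rho(b_i)=1,\qquad\rho(\gamma_1)=\rho(\gamma_2)^{-1}=\operatorname{diag}(\zeta,1),
\]
and by letting $\rho(a_1),\rho(a_2)$ generate a dense subgroup of $SU(2)$. The kernel of $\det\rho\colon\Pi\to\mu_m$ is torsion free. Let $T$ be the corresponding curve, and let $S\to T$ be the projectivization of the flat bundle defined by $\rho$. The group $\mu_m$ acts on $T$ and on the flat bundle, and fixes the image $o\in T$ of the origin.

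The class $-K_{S/T}$ is represented by the Fubini--Study form of the fibres, extended by the flat structure. So its square is $0$. Its degree on every curve is positive, because the monodromy has no finite orbit in $\PP^1$.

Choose a local parameter and a local frame at $o$ consisting of eigenvectors of $\mu_m$. This gives an invariant affine neighbourhood $T^\circ$ of $o$, a function $z$ with a simple zero at $o$, and a trivialization $S|_{T^\circ}=T^\circ\times\PP^1$ with fibre coordinate $w$, such that $\mu_m$ acts on $z$ and on $w$ by the same faithful character.

Let $P_S\sim-K_{S/T}$ be the divisor of the invariant rational vector field $w\,\partial/\partial w$. The map $1\mapsto dw/w$ identifies $\OO(-P_S)$ with $\omega_{S/T}$. The group $H^1(S,\omega_{S/T})=H^0(T,\OO_T)$ has an invariant generator $\eta_S$, which over $T^\circ$ is the class of the cocycle $dw/w$.

Put $\bar S=S/\mu_m$ and $\bar T=T/\mu_m$, and let $\bar o$ be the image of $o$. Then $P_S$ is the pull-back of a $\Q$-Cartier $\Q$-divisor $\bar P$, and $\eta_S$ descends to $\bar\eta\in H^1(\bar S,\OO(-\bar P))$. Over a neighbourhood of $\bar o$, the divisor $m\bar P$ is the sum of the zero and polar divisors of $w^m$, and $\bar\eta$ is the class of the cocycle $1$ for the covering by their complements. Note that $z^m$ is a local parameter at $\bar o$, and that $\C(\bar S)=\C(\bar T)(w/z)$.

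\emph{Step 2.} Put $h=h_1/h_2$. Take a general section of $\m\,\OO_Y(\Gamma_1-\Gamma_2+H)$, where $H$ is sufficiently ample and misses $y$. Its divisor is a curve $C_0$ through $y$ on which $h$ is not constant. There is a rational function $v$ with $\dv v=\Gamma_1-\Gamma_2-C_0$ near $y$. Then $g=h/v^m$ has divisor $mC_0$ near $y$.

Blow up away from $y$ so that $g\colon Y\to\PP^1$ is a morphism. Form the fibre product with $z^m\colon\bar T\to\PP^1$. It is \'etale over $Y$ at $(y,\bar o)$, and we replace $Y$ by the normalization of its component through this point. Now $g=z^m$, and $w/z\mapsto v$ defines a rational map $\psi$ from $Y$ to $\bar S$ over $\bar T$, with $\psi^*(w^m)=h$. It is dominant, since $h$ is not constant on $C_0$. After blowing up we may assume that $Y\setminus y$ is smooth and that $\psi\colon X\to\bar S$ is a morphism.

Put $P=\psi^*\bar P$ and $\eta=\psi^*\bar\eta$. Near $f^{-1}(y)$ we have $mP=h^*(0)+h^*(\infty)$, and $\eta$ restricts to $[\Gamma_1,\Gamma_2]$. So $(P,\eta)$ is an obstruction. Its divisor $W$ is the divisor $2V$ in the proof of Lemma \ref{split}. By \eqref{num}, $M^2=4a>\alpha$.

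Suppose that a curve $C$ through $y$ has $P\cdot f^{-1}C=0$. Then $\psi$ contracts it, so $g$ vanishes on $C$ and $h$ is constant on $C$. This contradicts the choice of $C_0$. Hence $P$ has positive degree on all curves through $y$, and this persists on finite covers. On the cover given by Lemma \ref{cover} we get $M\cdot C\ge\beta$ for all of them. \qed

\subsection*{4.4. Proof of Theorem \ref{opt}(1)}
The pairs in $\mathcal R(\max\{1,e-1\})$ are sufficient by Corollary \ref{suff}. For the converse when $e=1$, apply Proposition \ref{examples} to two lines in $\PP^2$.

Let $e\ge2$ and put $c=e-1$. For $n\ge1$ consider the normal surface
\[
\widetilde Y=\{x^c+u^c=w^n\}\subset\C^3 .
\]
The group $G=\mu_{n+c}$ acts on it by $(x,u,w)\mapsto(\zeta x,\zeta u,\zeta^{-1}w)$, freely off the origin. Let $Y$ be a normal projective compactification of $\widetilde Y/G$, and let $y$ be the image of the origin. It is a singular point. Let $\Gamma_1$ and $\Gamma_2$ be the $\Q$-Cartier divisors which pull back to $\dv w$ and $\dv u^{n+1}$.

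A nonconstant invariant monomial is either divisible by $w$, or is a monomial in $x,u$ of degree at least $n+c$. In the second case it lies in the ideal $(x^c+u^c,u^{n+1})$ of $\C[x,u]$, whose socle degree is $n+c-1$. So $\m$ is contained in the ideal $(w,u^{n+1})$ of $\OO_{\widetilde Y,0}$. Taking invariants gives $I_1+I_2=\m$. The ideal $(w,u^{n+1})$ has colength $c(n+1)$, so
\[
a_n=(\Gamma_1\cdot\Gamma_2)_y=\frac{c(n+1)}{n+c}\longrightarrow c\qquad(n\to\infty).
\]

The invariant functions $wu$ and $wx+u^{n+c}$ generate an ideal of $\OO_{\widetilde Y,0}$ of colength $c(n+c)+(c+n)=(c+1)|G|$. Hence $y$ has multiplicity at most $c+1=e$. For large $n$ it has multiplicity exactly $e$. This is clear for $c=1$. For $c\ge2$, a smaller multiplicity would make the pairs in $\mathcal R(c-1)$ sufficient, which contradicts Proposition \ref{examples} once $a_n>c-1$.

If $(\alpha,\beta)\notin\mathcal R(c)$, then $(\alpha,\beta)\notin\mathcal R(a_n)$ for large $n$. By Proposition \ref{examples}, this pair is not sufficient. \qed

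\subsection*{4.5. Proof of Theorem \ref{opt}(2) and Proposition \ref{bounds}(3)}
The pairs in $\mathcal R(\ell/m)$ are sufficient by Lemma \ref{cyclic} and Corollary \ref{suff}. On a projective compactification of $\C^2/G$, take a socle class with $\ell(\varphi)=\ell$, and write it as $[\Gamma_1,\Gamma_2]$. By Lemma \ref{split}, $I_1+I_2=\m$. Proposition \ref{examples} shows that no pair outside $\mathcal R(\ell/m)$ is sufficient. Finally, if $\delta_0<4\ell/m$, then Corollary \ref{suff} would give sufficient pairs with $\alpha<4\ell/m$. Hence $\delta_0=4\ell/m$. \qed

\end{document}
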